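\documentclass[twoside,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tot}{{\rm tot}}
\newcommand{\im}{\operatorname{Im}}

\title{Square roots and Zapponi-orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H57, 05C10, 30F10}

\begin{document}

\begin{abstract}
Girondo, Gonz\'alez-Diez, Hidalgo and Jones gave five characterisations of the dessins d'enfants which are orientable in the sense of Zapponi. We give a short direct proof of their theorem. After a M\"obius transformation of the Belyi function, the sign of a face is the sign of the imaginary part of a square root. This observation replaces their residue calculus, and it requires no covering space theory. We also simplify the proof that the resulting Galois invariants are independent of the standard ones, using examples of degree $56$ in place of $2{,}822{,}400$.
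\end{abstract}

\maketitle

\section{Introduction}

Belyi's theorem~\cite{Belyi} says that the compact Riemann surfaces $S$ defined over $\overline{\mathbb Q}$ are those which carry a \emph{Belyi function}, a non-constant meromorphic function $\beta:S\to\widehat\C$ with no critical values other than $0$, $1$ and $\infty$. The pair $(S,\beta)$ is encoded by the embedded bipartite graph $\D=\beta^{-1}([0,1])$, Grothendieck's \emph{dessin d'enfant}~\cite{Gro}. In this way ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on dessins, and one looks for combinatorial properties which are constant on its orbits.

One such property was found by Zapponi for clean dessins, and was extended to all dessins by Girondo, Gonz\'alez-Diez, Hidalgo and Jones~\cite{GGHJ}, who also give an account of Zapponi's work. They call $\D$ \emph{Z-orientable} when one can give each face a sign so that the two sides of every edge have opposite signs. Their main theorem is the following. Here $M$ is the monodromy group, acting on the set $E$ of edges, with its usual generators satisfying $\sigma_0\sigma_1\sigma_\infty=1$.

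\begin{theo}[{\cite[Theorem 1]{GGHJ}}]\label{main}
For a dessin $\D$ with Belyi pair $(S,\beta)$, these six conditions are equivalent:
\begin{enumerate}
\item[(0)] $\D$ is Z-orientable.
\item[(1)] $\beta(1-\beta)=h^2$ for some meromorphic function $h$ on $S$.
\item[(2)] The edges can be given signs which alternate around every vertex.
\item[(3)] $E$ splits into two blocks of imprimitivity for $M$, which both $\sigma_0$ and $\sigma_1$ interchange.
\item[(4)] Some subgroup of index $2$ in $M$ contains $\sigma_\infty$ and all the edge stabilisers.
\item[(5)] $\D$ is a covering of the dessin of degree $2$ and type $(2,2,1)$.
\end{enumerate}
\end{theo}

(When $|E|=2$ the blocks in (3) are single edges, and this has to be allowed.)

The substance of the theorem is the link between the combinatorial condition (0) and the analytic condition (1). The proof in \cite[Theorem 4]{GGHJ} works with the quadratic differential $d\beta^{\otimes2}/\beta(1-\beta)$. In one direction it compares the residue of a square root at the centre of a face with its periods along the edges. In the other it normalises local square roots by residues and periods, and matches them by letting contours tend to the boundary of each face. A second route passes through the correspondence between subgroups and holomorphic coverings. It can be extracted from \cite[Propositions 7 and 13]{GGHJ}, where triangle groups and a fibre product are used, or from the equivalences of categories described in~\cite{Guillot}. On that route the square root is supplied by the general theory.

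In Section~\ref{roots} we avoid both methods by working with $f=\beta/(1-\beta)$. On the faces this function is finite and omits the ray $[0,\infty)$, so it has one square root with values in the upper half-plane and one with values in the lower. A choice of signs for the faces is therefore the same thing as a square root of $f$ off the graph. A single local check shows that this root continues across an edge exactly when the sign changes there, which proves both implications at once. The root is itself the covering map required in (5). The only analytic tools are the inverse function theorem and the removable singularity theorem.

The idea behind this is classical: it is the construction of the Riemann surface of $\sqrt z$ by gluing slit planes crosswise. The remaining equivalences are elementary, and in Section~\ref{signs} we prove them in full along the lines sketched in \cite[Proposition 13]{GGHJ}. In dual form, such colourings are studied in the theory of bipartite hypermaps; see~\cite{BD}. These two sections make up the whole proof of Theorem~\ref{main}.

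Two further theorems are stated in the introduction of~\cite{GGHJ}. Permuting $0,1,\infty$ cyclically turns $\D$ into dessins $\D'$ and $\D''$, and the \emph{twist-invariant orientability type} $\tot(\D)$ counts how many of $\D,\D',\D''$ are Z-orientable. By \cite[Theorem 2]{GGHJ}, it cannot be recovered from the passport and the isomorphism types of the monodromy group, edge stabiliser and automorphism group. The proof there uses $S_n\times S_n$ and the isometries of a cube to build quadruples of dessins sharing these data, the smallest of degree $2{,}822{,}400$. In Section~\ref{examples} we use affine groups instead, and obtain examples starting in degree $56$.

\begin{theo}\label{indep}
For each $q=2^n\ge8$ there are five uniform dessins of degree $8(q-1)$ with the same passport, and with isomorphic monodromy groups, edge stabilisers and automorphism groups, on which $\tot$ takes the values $0,1,1,1,3$. No two of them are Galois conjugate.
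\end{theo}

Such examples cannot be regular, as we shall see in Section~\ref{twists}:

\begin{theo}[{\cite[Theorem 3]{GGHJ}}]\label{regular}
Regular dessins with isomorphic monodromy groups have the same value of $\tot$.
\end{theo}

\section{Preliminaries and notation}\label{prelim}

We use the standard terminology of \cite{GG,JW}. The white and black vertices of $\D$ are the points of $\beta^{-1}(0)$ and $\beta^{-1}(1)$. The edges are the components of the preimage of the open interval $(0,1)$, and their number is the \emph{degree} of $\D$. The faces are the components of $S\smallsetminus\D$, and they are discs. We say that $\D$ \emph{covers} the dessin of a Belyi pair $(S_1,\beta_1)$ if $\beta=\beta_1\circ g$ for some holomorphic map $g:S\to S_1$.

The permutations $\sigma_0$ and $\sigma_1$ send each edge to the next one anticlockwise around its white and its black vertex respectively. They act on the right and generate the transitive group $M$, and $\sigma_\infty=(\sigma_0\sigma_1)^{-1}$. The orders of $\sigma_0,\sigma_1,\sigma_\infty$ form the \emph{type} of $\D$, and their cycle structures form its \emph{passport}. The dessin is \emph{uniform} if each $\sigma_j$ has all its cycles of one length, and \emph{regular} if the edge stabilisers are trivial.

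Direct each edge $e$ from white to black, and let $L(e)$ and $R(e)$ be the faces on its left and right, which may coincide. The corner between $e$ and $e\sigma_0$, and the corner between $e$ and $e\sigma_1$, show that
\begin{equation}\label{corners}
L(e)=R(e\sigma_0),\qquad R(e)=L(e\sigma_1).
\end{equation}
A walk around the boundary of $L(e)$ meets the edges $e,\ e\sigma_1^{-1},\ e\sigma_\infty,\dots$, which point alternately forwards and backwards. Thus the edges having a given face on their left form one cycle of $\sigma_\infty$.

\section{Z-orientations as square roots}\label{roots}

Put
\[f=\frac{\beta}{1-\beta}.\]
The map $t\mapsto t/(1-t)$ sends $[0,1]$ onto $[0,\infty]$. Hence the vertices of $\D$ are the zeros and poles of $f$. On the edges $f$ is positive and unbranched, and on the faces it takes values in $\C\smallsetminus[0,\infty)$.

\begin{prop}\label{root}
$\D$ is Z-orientable if and only if $f=g^2$ for some meromorphic function $g$ on $S$.
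\end{prop}

\begin{proof}
On $S\smallsetminus\D$ let $s$ be the holomorphic square root of $f$ with $\im s>0$. Since each face is connected and $s$ has no zeros, the holomorphic square roots of $f$ on $S\smallsetminus\D$ are exactly the functions $\varepsilon s$, where $\varepsilon$ assigns a sign $\pm1$ to each face. We show that $\varepsilon s$ extends meromorphically to $S$ if and only if $\varepsilon$ changes sign across every edge.

Near a point of an edge, the square root $w$ of $f$ with positive real part is a local coordinate, and the edge is given by $\im w=0$. Let $\varepsilon_+$ and $\varepsilon_-$ be the values of $\varepsilon$ on the two sides $\im w>0$ and $\im w<0$. We have $s=w$ on the first side and $s=-w$ on the second, so
\begin{equation}\label{glue}
\varepsilon s=\begin{cases}\phantom{-}\varepsilon_+w&\text{where }\im w>0,\\ -\varepsilon_-w&\text{where }\im w<0.\end{cases}
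\end{equation}
As $w\ne0$, this extends across the edge if and only if $\varepsilon_+=-\varepsilon_-$.

If that holds along every edge, we obtain a holomorphic square root $g$ of $f$ away from the finitely many vertices. At each vertex $g$ or $1/g$ tends to $0$, so $g$ is meromorphic there by the removable singularity theorem.
\end{proof}

\begin{coro}\label{analytic}
Conditions {\rm(0)}, {\rm(1)} and {\rm(5)} of Theorem~\ref{main} are equivalent.
\end{coro}

\begin{proof}
Since $\beta(1-\beta)=(1-\beta)^2f$, condition (1) says that $f$ is a square.

A dessin of degree $2$ and type $(2,2,1)$ has $\sigma_0=\sigma_1=(1,2)$, so there is only one. Its Belyi function is $\pi(z)=z^2/(1+z^2)$, which has degree $2$ and is branched over $0$ and $1$ only. The equation $\beta=\pi\circ g$ rearranges to $f=g^2$, so (5) also says that $f$ is a square. Now apply Proposition~\ref{root}.
\end{proof}

\section{Signs on the edges}\label{signs}

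The next result finishes the proof of Theorem~\ref{main}.

\begin{prop}\label{comb}
Conditions {\rm(0)}, {\rm(2)}, {\rm(3)} and {\rm(4)} of Theorem~\ref{main} are equivalent.
\end{prop}

\begin{proof}
Both (2) and (3) say that there is a function $\delta:E\to\{\pm1\}$ with
\begin{equation}\label{alternate}
\delta(e\sigma_0)=\delta(e\sigma_1)=-\delta(e)\quad\text{for all }e\in E,
\end{equation}
the two blocks being the fibres of $\delta$.

$(0)\Leftrightarrow(2)$. Given face signs $\varepsilon$ as in (0), put $\delta(e)=\varepsilon(L(e))=-\varepsilon(R(e))$. Then \eqref{corners} gives \eqref{alternate}. Conversely, a function $\delta$ satisfying \eqref{alternate} is constant on the cycles of $\sigma_\infty$, so $\varepsilon(L(e))=\delta(e)$ defines a sign for each face. By \eqref{corners}, $\varepsilon(R(e))=\delta(e\sigma_1)=-\varepsilon(L(e))$.

$(3)\Leftrightarrow(4)$. The kernel of the action of $M$ on the two blocks has index $2$, and it contains $\sigma_\infty$ and every element which fixes an edge. Conversely, let $\chi:M\to\{\pm1\}$ be the homomorphism whose kernel is the subgroup in (4). It is non-trivial and $\chi(\sigma_0\sigma_1)=1$, so $\chi(\sigma_0)=\chi(\sigma_1)=-1$. Fix an edge $e_0$. As $\chi$ is trivial on its stabiliser, $\delta(e_0m)=\chi(m)$ defines a function on $E$, and this satisfies \eqref{alternate}.
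\end{proof}

\begin{rema}
All the conditions can be seen in one picture. The dessin of $\pi$ is the circle $\mathbb R\cup\{\infty\}$. Its faces are the upper and lower half-planes, and its edges are the positive and negative half-lines. The signs on $\D$ are pulled back from these by $g$: on a face $\varepsilon$ is the sign of $\im g$, and by \eqref{glue}, on an edge $\delta$ is the sign of $g$. If coverings of dessins are instead defined as maps of edges commuting with $\sigma_0$ and $\sigma_1$, then (5) is just \eqref{alternate}. So Theorem~\ref{main} has been proved for either definition, without assuming that the two agree.
\end{rema}

\section{Counting Z-orientable twists}\label{twists}

The dessins $\D'$ and $\D''$ have Belyi functions $(\beta-1)/\beta$ and $1/(1-\beta)$. They are described by the same permutation group $M$, with the generating triples $(\sigma_1,\sigma_\infty,\sigma_0)$ and $(\sigma_\infty,\sigma_0,\sigma_1)$. Galois conjugation preserves condition (1), and it commutes with these two M\"obius transformations because their coefficients are rational. Hence, as observed in~\cite{GGHJ}, the Z-orientability of each of $\D$, $\D'$ and $\D''$ is a Galois invariant of $\D$. The following is a compact form of the case analysis in \cite[Section 5]{GGHJ}.

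\begin{prop}\label{count}
Let $H\le M$ be an edge stabiliser. Then $\D$, $\D'$ or $\D''$ is Z-orientable if and only if some subgroup of index $2$ contains $H$ together with $\sigma_\infty$, $\sigma_0$ or $\sigma_1$ respectively. Consequently $\tot(\D)$ is the number of subgroups of index $2$ in $M$ which contain $H$.
\end{prop}

\begin{proof}
A subgroup of index $2$ is normal, so it contains all the edge stabilisers as soon as it contains $H$. The first assertion is therefore condition (4) for the three triples. For the second, a non-trivial homomorphism $M\to\{\pm1\}$ takes the value $1$ on exactly one $\sigma_j$, since $\sigma_0\sigma_1\sigma_\infty=1$, and it is determined by that index $j$.
\end{proof}

Taking $H=1$ proves Theorem~\ref{regular}.

\section{Proof of Theorem~\ref{indep}}\label{examples}

We use two standard facts (see \cite[Chapter 2]{JW}). Let a finite group $M$ be generated by $m_0,m_1,m_\infty$ with $m_0m_1m_\infty=1$, and let $H\le M$ have trivial core. First, the action on the cosets of $H$ defines a dessin with monodromy group $M$ and edge stabiliser $H$. Second, the automorphism group of this dessin is $N_M(H)/H$. As in~\cite{GGHJ}, we fix $M$ and the triple, and vary $H$.

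Let $q=2^n\ge8$ and $r=q-1$. Let $G={\rm AGL}_1(q)$ be the group of maps $t\mapsto ct+d$ of $\mathbb F_q$ with $c\ne0$. We identify its translation subgroup $T$ with $\mathbb F_q$, so that conjugation by $t\mapsto ct+d$ acts on $T$ as multiplication by the \emph{multiplier} $c$. Let $V=\{1,v_0,v_1,v_\infty\}$ be a Klein four-group. Choose a generator $a$ of $\mathbb F_q^*$, and put
\[x_0:t\mapsto at,\qquad x_1:t\mapsto at+1,\qquad x_\infty=(x_0x_1)^{-1},\]
\[M=G\times V,\qquad m_j=(x_j,v_j)\quad(j=0,1,\infty).\]
Then $m_0m_1m_\infty=1$.

\begin{lemm}\label{group}
The elements $m_j$ have order $2r$ and generate $M$. The subgroups of index $2$ in $M$ are the three groups $G\times\langle v_j\rangle$.
\end{lemm}

\begin{proof}
Since $r$ is odd, the multipliers $a,a,a^{-2}$ of the $x_j$ all have order $r$. Each $x_j$ has a fixed point, so it too has order $r$. Hence $m_j$ has order $2r$, and its powers include $(x_j,1)$ and $(1,v_j)$. The conjugates of the translation $x_0^{-1}x_1$ by powers of $x_0$ are all the non-zero elements of $T$. So the $x_j$ generate $G$, and the $m_j$ generate $M$. A subgroup of index $2$ contains every element of odd order, and therefore contains $G\times 1$.
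\end{proof}

Fix a subgroup $U$ of index $2$ in $T$. For each homomorphism $\lambda:U\to V$ consider its graph
\[H_\lambda=\{(u,\lambda(u)):u\in U\}.\]
This subgroup is isomorphic to $U$ and has index $8r$ in $M$.

\begin{lemm}\label{graphs}
Each $H_\lambda$ has trivial core in $M$. The dessin $\D_\lambda$ which it defines has automorphism group $\Z_2^3$, and each $m_j$ acts on its edges with four cycles of length $2r$.
\end{lemm}

\begin{proof}
The core projects injectively to a normal subgroup of $G$ contained in $U$. The non-zero elements of $T$ are all conjugate in $G$, and $U\ne T$, so the core is trivial.

If $(x,v)$ normalises $H_\lambda$, then the multiplier $c$ of $x$ satisfies $cU=U$, so $\langle c\rangle$ acts freely on $U\smallsetminus\{0\}$. The order of $c$ thus divides the coprime integers $q/2-1$ and $q-1$, which gives $c=1$. Since $T\times V$ is elementary abelian, it follows that $N_M(H_\lambda)=T\times V$ and $N_M(H_\lambda)/H_\lambda\cong\Z_2^3$.

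Finally, suppose that $m_j^k$ fixes an edge, that is, lies in a conjugate of $H_\lambda$. Then $x_j^k\in T$, so $r$ divides $k$ and $m_j^k\in1\times V$. Being central, $m_j^k$ lies in $H_\lambda\cap(1\times V)=1$. Hence all the cycles of $m_j$ on the $8r$ edges have length $2r$.
\end{proof}

The dessins $\D_\lambda$ are therefore uniform, and they share their passport, monodromy group, edge stabiliser and automorphism group, up to isomorphism. By Proposition~\ref{count} and Lemma~\ref{group}, the dessin $\D_\lambda$, $\D_\lambda'$ or $\D_\lambda''$ is Z-orientable exactly when $\lambda(U)$ lies in $\langle v_\infty\rangle$, $\langle v_0\rangle$ or $\langle v_1\rangle$ respectively. As $U$ is elementary abelian of order at least $4$, all five subgroups of $V$ occur as $\lambda(U)$:
\[
\begin{array}{c|ccccc}
\lambda(U)&V&\langle v_\infty\rangle&\langle v_0\rangle&\langle v_1\rangle&1\\ \hline
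\text{Z-orientable twists}&\text{none}&\D_\lambda&\D_\lambda'&\D_\lambda''&\text{all three}\\
\tot(\D_\lambda)&0&1&1&1&3
\end{array}
\]
The middle row is a Galois invariant, so the five dessins lie in different orbits. This proves Theorem~\ref{indep}.

\begin{rema}
By Euler's formula these dessins have genus $4q-9$. For $q=8$ they have degree $56$, passport $(14^4;14^4;14^4)$ and genus $23$, and their monodromy group has order $224$. We do not claim that this degree is the least possible.
\end{rema}

\end{document}
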